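\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\Se}{\mathcal S}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\Lat}{\mathsf L}
\newcommand{\Tor}{\mathsf T}
\newcommand{\dmod}{\mbox{-}\mathrm{mod}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\KG}{KG}
\DeclareMathOperator{\TD}{TD}
\DeclareMathOperator{\Zg}{Zg}

\newtheorem{mainthm}{Theorem}
\newtheorem{defn}{Definition}[subsection]
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
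\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\newtheorem*{exmp}{Example}
\newtheorem*{que}{Question}
\numberwithin{equation}{section}

\title[Torsion dimension of Artin algebras]{On the torsion dimension and the Krull--Gabriel dimension of Artin algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{ideal torsion pair, torsion dimension, Krull--Gabriel dimension, m-dimension, Ziegler spectrum}
\subjclass[2020]{16G10, 16S90, 18E10, 06C05}

\begin{document}

\begin{abstract}
Let $\Lambda$ be an Artin algebra. Schlegel introduced the torsion dimension $\TD(\Lambda)$, which is the m-dimension of the lattice of functorially finite ideal torsion pairs in $\Lambda\dmod$. He showed that it is at most the Krull--Gabriel dimension $\KG(\Lambda)$, and verified equality for hereditary algebras. In this paper we prove that $\TD(\Lambda)=\KG(\Lambda)$ for every Artin algebra. The equality holds interval by interval, and it extends to all rings that are finite over their centres. We also show that functorially finite ideal torsion pairs detect every Serre subcategory of the category of finitely presented functors, and hence provide a basis for the topology of the Ziegler spectrum.
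\end{abstract}

\maketitle

\section{Introduction}
Fix a commutative artinian ring $k$ and an Artin $k$-algebra $\Lambda$. Write $\Lambda\dmod$ for the category of finitely generated left $\Lambda$-modules, and $\F(\Lambda)$ for the abelian category of finitely presented additive functors from $\Lambda\dmod$ to abelian groups. By a theorem of Auslander \cite{Aus}, $\Lambda$ has finite representation type precisely when every object of $\F(\Lambda)$ has finite length. The \emph{Krull--Gabriel dimension}, whose use in representation theory goes back to Geigle \cite{Gei}, measures the failure of this condition. For an essentially small abelian category $\A$, define Serre subcategories $\Se_\alpha$ by transfinite recursion:
\begin{itemize}
\item $\Se_0:=0$;
\item $\Se_{\alpha+1}$ consists of the objects which have finite length in $\A/\Se_\alpha$;
\item $\Se_\lambda:=\bigcup_{\alpha<\lambda}\Se_\alpha$ for a limit ordinal $\lambda$.
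\end{itemize}
Then $\KG(\Lambda)$ is the least $\alpha$ with $\Se_{\alpha+1}=\A$ for $\A=\F(\Lambda)$, and it is $\infty$ if there is no such $\alpha$.

This invariant can be read off a single ordered set. Let $U:=\Hom_\Lambda(\Lambda,-)$ be the forgetful functor and let $\Lat(\Lambda)$ be the modular lattice of its finitely presented subfunctors; model theorists know it as the lattice of pp formulas in one variable. The \emph{m-dimension} of a modular lattice counts how often the intervals of finite length must be collapsed before only a point remains, and $\KG(\Lambda)=\mdim\Lat(\Lambda)$ (see \cite[\S~13.2]{PSL}). The dimension is never $1$ \cite{Her,Kra}. For string algebras over an algebraically closed field it was determined by Schr\"oer \cite{Sch1} and by Laking, Prest and Puninski \cite{LPP}. Schr\"oer \cite{Sch2} conjectured that it is governed by the vanishing of the transfinite powers of the radical of $\Lambda\dmod$.

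Schlegel \cite{Sl} approached these matters through \emph{ideal torsion pairs}, in which the two subcategories of a torsion pair are replaced by ideals of morphisms; see \cite{ZFHS} for a later development of the notion. The functorially finite ideal torsion pairs correspond to those $t\in\Lat(\Lambda)$ for which $tM$ is always a \emph{submodule} of $M$, and not just a subgroup. They form a sublattice $\Tor(\Lambda)$ of $\Lat(\Lambda)$, and the \emph{torsion dimension} is
\[\TD(\Lambda):=\mdim\Tor(\Lambda).\]
One has $\TD(\Lambda)\le\KG(\Lambda)$, and the two lattices are equal if $\Lambda$ is commutative. Schlegel linked both dimensions to the transfinite powers of the radical, and proposed an ordinal version of Schr\"oer's conjecture \cite[Conjecture~6.3]{Sl}. By computing the torsion dimension of every hereditary Artin algebra he verified that $\TD(\Lambda)=\KG(\Lambda)$ in that case. Whether the equality always holds was left open. Our main result settles this, without any information about the radical.

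\begin{mainthm}\label{main}
For every Artin algebra $\Lambda$ we have $\TD(\Lambda)=\KG(\Lambda)$. More precisely, for all $s\le t$ in $\Tor(\Lambda)$, the interval $[s,t]$ has the same m-dimension in $\Tor(\Lambda)$ as in $\Lat(\Lambda)$. The same holds for any ring that is finitely generated as a module over its centre.
\end{mainthm}

Some hypothesis on the ring is needed, for there are rings where the two dimensions are $0$ and $\infty$ (\S~\ref{sec:limits}).

Theorem \ref{main} only concerns intervals whose endpoints lie in $\Tor(\Lambda)$. When $\KG(\Lambda)=\infty$, it leaves open the possibility that some part of $\F(\Lambda)$ is invisible to such intervals. Our second result excludes this.

\begin{mainthm}\label{serre}
Let $\Lambda$ be an Artin algebra and $F\in\F(\Lambda)$. There are finitely many pairs $s_j\le t_j$ in $\Tor(\Lambda)$ such that $F$ and $\bigoplus_j t_j/s_j$ generate the same Serre subcategory of $\F(\Lambda)$.
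\end{mainthm}

Consequently the sets $\{N\mid tN\ne sN\}$, for $s\le t$ in $\Tor(\Lambda)$, form a basis of open sets for the Ziegler spectrum of $\Lambda$ (Corollary \ref{ziegler}). Moreover, the processes of collapsing intervals in $\Tor(\Lambda)$ and in $\Lat(\Lambda)$ become stationary at the same ordinal, even when neither of them reaches a point (Corollary \ref{stable}).

\subsection*{A sketch of the proof of Theorem \ref{main}}
The algebra $\Lambda$ acts on the object $U$ of $\F(\Lambda)$, and $\Tor(\Lambda)$ is the lattice of subobjects that are stable under this action. So we study an object $X$ of an arbitrary $k$-linear abelian category, acted upon by a $k$-algebra that is spanned by $n$ elements.

The essential point is a finiteness statement: if the lattice of stable subobjects of $X$ has length $\ell$, then $X$ has length at most $n\ell$ (Lemma \ref{length}). For modules, this is a well-known property of finite normalizing extensions of rings \cite{FJ}, \cite[\S~10.1]{MR}, and we borrow the idea of its proof. That proof starts from a maximal submodule. Our objects need not have maximal subobjects, so we use a maximal ideal of the lattice of subobjects instead.

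The bound holds in every abelian category, and therefore in each quotient $\A/\Se_\alpha$. Stable subobjects lift along the quotient functor, again because the acting algebra is spanned by finitely many elements. A transfinite induction then shows that, at every stage, two stable subobjects are identified in one lattice exactly when they are identified in the other (Theorem \ref{compare}).

\subsection*{Contents of sections}
The order theory is developed in \S~\ref{sec:order}, with no reference to modules. In \S~\ref{sec:main} we recall ideal torsion pairs, prove Theorem \ref{main} and list some values of the torsion dimension. Theorem \ref{serre} is proved in \S~\ref{sec:serre} by a different argument, which passes to a splitting field; its consequences are in \S~\ref{sub:cons}. We close in \S~\ref{sec:limits} with an example and a question.

\section{The m-dimension of a lattice of stable subobjects}\label{sec:order}
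The aim of this section is Theorem \ref{compare}. We recall the m-dimension in \S~\ref{sub:mdim}, prove the bound on lengths in \S~\ref{sub:stable}, and carry out the induction in \S~\ref{sub:compare}. All abelian categories are essentially small, and $\Sub(X)$ denotes the modular lattice of subobjects of an object $X$.

\subsection{The m-dimension}\label{sub:mdim}
In a modular lattice, the relation ``$[a\wedge b,a\vee b]$ has finite length'' is a congruence \cite[\S~7.2]{PSL}. It can be iterated.

\begin{defn}\label{def:mdim}
For a modular lattice $L$, define congruences $\sim_\alpha$ as follows.
\begin{enumerate}
\item The relation $\sim_0$ is equality.
\item We have $a\sim_{\alpha+1}b$ if the interval between the classes of $a\wedge b$ and $a\vee b$ in $L/{\sim_\alpha}$ has finite length.
\item For a limit ordinal $\lambda$, the relation $\sim_\lambda$ is the union of the $\sim_\alpha$ with $\alpha<\lambda$.
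\end{enumerate}
If $L$ is bounded and $0\ne1$, then its \emph{m-dimension} $\mdim L$ is the least $\alpha$ with $0\sim_{\alpha+1}1$, or $\infty$ if there is none. The one-point lattice has m-dimension $-1$.
\end{defn}

Some authors index the infinite stages differently. This does not affect our results, because we compare the congruences themselves. We use without comment that a lattice congruence is determined by the comparable pairs it identifies.

The following dictionary is standard (see \cite[\S~13.2]{PSL}).

\begin{prop}\label{dictionary}
Let $X$ be an object of an abelian category $\A$, let $\alpha$ be an ordinal, and let $\ol X$ be the image of $X$ in $\A/\Se_\alpha$.
\begin{enumerate}
\item For $G\le H$ in $\Sub(X)$ we have $G\sim_\alpha H$ if and only if $H/G\in\Se_\alpha$.
\item The quotient functor induces an isomorphism $\Sub(X)/{\sim_\alpha}\cong\Sub(\ol X)$.
\end{enumerate}
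\end{prop}

\begin{proof}
The quotient functor is exact, and each subobject of $\ol X$ is the image of a subobject of $X$. We thus have a surjective lattice homomorphism $\Sub(X)\to\Sub(\ol X)$, which identifies $G\le H$ exactly when $H/G\in\Se_\alpha$. Hence (1) for $\alpha$ implies (2) for $\alpha$. By the definitions of $\sim_{\alpha+1}$ and $\Se_{\alpha+1}$, statement (2) for $\alpha$ implies (1) for $\alpha+1$. Finally, (1) is trivial for $\alpha=0$ and passes to limit ordinals.
\end{proof}

\subsection{Stable subobjects}\label{sub:stable}
For the rest of this section $k$ is any commutative ring, $\A$ is a $k$-linear abelian category, and $R=kr_1+\dots+kr_n$ is a $k$-algebra that is spanned by $n$ elements.

\begin{defn}
An \emph{$R$-object} of $\A$ is an object $X$ together with a $k$-algebra homomorphism $R\to\End_\A(X)$. For $r\in R$ and $G\le X$, let $rG$ and $r^{-1}G$ denote the image and the inverse image of $G$ under $r$. Say that $G$ is \emph{stable} if $rG\le G$ for all $r\in R$. The sublattice of $\Sub(X)$ formed by the stable subobjects is denoted $\Sub_R(X)$. A \emph{stable subquotient} of $X$ is an object $H/G$ with $G\le H$ in $\Sub_R(X)$.
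\end{defn}

The $R$-objects, with the morphisms commuting with $R$, form an abelian category $\A^R$. The forgetful functor $\A^R\to\A$ is exact, and $\Sub_R(X)$ is the lattice of subobjects of $X$ in $\A^R$.

\begin{rem}\label{closure}
Composition in $\A$ is $k$-bilinear, so every subobject is stable under $k$. It follows that $rG\le\sum_{i=1}^nr_iG$ for all $r\in R$ and $G\le X$. Taking $r=1$ and $r=r'r_j$ for $r'\in R$, we see that
\[RG:=r_1G+\dots+r_nG\]
is the least stable subobject containing $G$.
\end{rem}

We now come to the finiteness result on which Theorem \ref{main} rests.

\begin{lem}\label{length}
If $X$ is an $R$-object and $\Sub_R(X)$ has finite length $\ell$, then $X$ has length at most $n\ell$ in $\A$.
\end{lem}

\begin{proof}
By passing to the factors of a composition series in $\A^R$, we may assume that $X\ne0$ and $\Sub_R(X)=\{0,X\}$.

Put $L:=\Sub(X)$. An \emph{ideal} of $L$ is a non-empty subset that is closed downwards and under finite sums. The ideals form a lattice $\mathrm{Id}(L)$, into which $L$ embeds by means of principal ideals. This lattice is modular, since the ideal lattice satisfies every identity of $L$ (see \cite{Gra}). By Zorn's lemma, choose an ideal $\mm$ that is maximal subject to $X\notin\mm$. For $1\le i\le n$ set
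\[\mm_i:=\{G\in L\mid r_iG\in\mm\}.\]
This is an ideal, because taking images preserves sums.

\smallskip
\noindent\textbf{Claim:} Each $\mm_i$ is either $L$ or a maximal proper ideal, and $\bigcap_i\mm_i=\{0\}$.

\noindent\textit{Proof of the claim.}
Suppose $G\notin\mm_i$. Then $r_iG\notin\mm$, so by maximality $r_iG+H=X$ for some $H\in\mm$. Taking inverse images under $r_i$ gives
\[X=r_i^{-1}(r_iG+H)=G+r_i^{-1}H.\]
As $r_i(r_i^{-1}H)\le H$, we have $r_i^{-1}H\in\mm_i$. So the only ideal containing both $\mm_i$ and $G$ is $L$, which proves the first assertion.

If $G$ lies in every $\mm_i$, then $RG=\sum_ir_iG$ lies in $\mm$. Thus $RG$ is a stable subobject different from $X$. Hence $G\le RG=0$.\hfill$\vartriangle$

\smallskip
Consider the chain $L\supseteq\mm_1\supseteq\mm_1\cap\mm_2\supseteq\dots\supseteq\bigcap_i\mm_i=\{0\}$ in $\mathrm{Id}(L)$. By modularity its $i$-th step is isomorphic to a subinterval of $[\mm_i,L]$, and so has length at most $1$. Therefore $\mathrm{Id}(L)$ has length at most $n$, and so does its sublattice $L$.
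\end{proof}

\subsection{Comparison of the congruences}\label{sub:compare}
For an $R$-object $X$, write $\sim_\alpha$ for the congruences of Definition \ref{def:mdim} on $\Sub(X)$, and $\sim^R_\alpha$ for those on $\Sub_R(X)$.

\begin{thm}\label{compare}
For every $R$-object $X$ and every ordinal $\alpha$, the congruence $\sim_\alpha^R$ is the restriction of $\sim_\alpha$ to $\Sub_R(X)$. In particular, $\mdim\Sub_R(X)=\mdim\Sub(X)$.
\end{thm}

\begin{proof}
We use transfinite induction on $\alpha$. The case $\alpha=0$ and the limit case are immediate. Assume the statement for $\alpha$.

Denote the quotient functor $\A\to\A/\Se_\alpha$ by a bar. It is exact and $k$-linear, so $\ol X$ is an $R$-object and $G\mapsto\ol G$ defines a lattice homomorphism
\[\pi\colon\Sub_R(X)\to\Sub_R(\ol X).\]
By Proposition \ref{dictionary} and the induction hypothesis, $\pi(G)=\pi(H)$ if and only if $G\sim_\alpha^RH$.

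Next we check that $\pi$ is surjective. A stable subobject of $\ol X$ has the form $\ol G$ for some $G\le X$, where $G$ need not be stable. However $RG$ is stable by Remark \ref{closure}, and exactness gives
\[\ol{RG}=r_1\ol G+\dots+r_n\ol G=R\ol G=\ol G.\]
We conclude that $\pi$ induces an isomorphism
\begin{equation}\label{iso}
\Sub_R(X)/{\sim^R_\alpha}\ \cong\ \Sub_R(\ol X).
\end{equation}

Now let $G\le H$ in $\Sub_R(X)$. Then
\begin{align*}
G\sim^R_{\alpha+1}H&\iff\Sub_R(\ol H/\ol G)\text{ has finite length}&&\text{(Equation \eqref{iso})}\\
&\iff\ol H/\ol G\text{ has finite length in }\A/\Se_\alpha&&\text{(Lemma \ref{length} for }\A/\Se_\alpha)\\
&\iff G\sim_{\alpha+1}H&&\text{(Proposition \ref{dictionary})}.
\end{align*}
In the middle line, the backward implication holds because $\Sub_R$ is a sublattice of $\Sub$. This completes the induction. The last assertion follows since $0$ and $X$ are stable.
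\end{proof}

\section{The proof of Theorem \ref{main}}\label{sec:main}
We identify the functorially finite ideal torsion pairs with stable subobjects in \S~\ref{sub:itp}. Theorem \ref{main} is deduced in \S~\ref{sub:proof}.

\subsection{Preliminaries on functors and ideal torsion pairs}\label{sub:itp}
For any ring $R$, let $R\dmod$ be the category of finitely presented left $R$-modules, and $\F(R)$ the category of finitely presented additive functors from $R\dmod$ to abelian groups. The latter is abelian, its kernels and cokernels are computed pointwise, and it is linear over the centre of $R$. A finitely generated subfunctor of a finitely presented functor is finitely presented. For these facts see \cite[\S~10.2]{PSL}.

Left multiplication by an element of $R$ is a natural endomorphism of the forgetful functor $U=\Hom_R(R,-)$. This makes $U$ an $R$-object of $\F(R)$, and we set
\[\Lat(R):=\Sub(U),\qquad\Tor(R):=\Sub_R(U).\]
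Thus $t\in\Lat(R)$ belongs to $\Tor(R)$ exactly when $tM$ is a submodule of $M$ for every $M\in R\dmod$.

\begin{rem}\label{generator}
Every $F\in\F(R)$ is a subquotient of some $U^m$. Indeed, $F$ is a quotient of some $\Hom_R(M,-)$, and an epimorphism $R^m\to M$ embeds that functor in $U^m$. So a Serre subcategory containing $U$ is all of $\F(R)$, and Proposition \ref{dictionary} gives $\KG(R)=\mdim\Lat(R)$.
\end{rem}

Now let $\Lambda$ be an Artin algebra.

\begin{defn}[\cite{Sl}]
A pair $(\I,\J)$ of ideals of $\Lambda\dmod$ is an \emph{ideal torsion pair} if
\begin{enumerate}
\item $gf=0$ whenever $f\in\I$ and $g\in\J$ are composable;
\item every $M\in\Lambda\dmod$ fits in an exact sequence $0\to M'\xrightarrow{f}M\xrightarrow{g}M''\to0$ with $f\in\I$ and $g\in\J$.
\end{enumerate}
It is \emph{functorially finite} if every module has left and right approximations with respect to both ideals; that is, if the functors $\I(M,-)$, $\I(-,M)$, $\J(M,-)$ and $\J(-,M)$ are finitely generated for all $M$. Ideal torsion pairs are ordered by inclusion of their first components.
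\end{defn}

The next result is due to Schlegel. We include a proof for the convenience of the reader.

\begin{prop}[\cite{Sl}]\label{itp}
For a subfunctor $t$ of the identity functor of $\Lambda\dmod$, put
\[\I_t:=\{f\colon M\to N\mid\Img f\subseteq tN\},\qquad\J_t:=\{f\colon M\to N\mid f(tM)=0\}.\]
Then $t\mapsto(\I_t,\J_t)$ is an order isomorphism from the subfunctors of the identity onto the ideal torsion pairs. The pair $(\I_t,\J_t)$ is functorially finite if and only if $t\in\Tor(\Lambda)$.
\end{prop}

\begin{proof}
Each $(\I_t,\J_t)$ is an ideal torsion pair, and $\I_t(\Lambda,-)\cong t$. Hence $s\le t$ if and only if $\I_s\subseteq\I_t$.

Given an ideal torsion pair $(\I,\J)$, choose a sequence as in (2) for each $M$, and let $tM$ be the image of $M'$. A map $M\to N$ in $\I$ is killed by $N\to N/tN$, so its image lies in $tN$. Conversely, a map with image in $tN$ factors through $tN\to N$, so it lies in $\I$. Applying the first observation to the composites $tM\to M\to N$ shows that $t$ is a subfunctor of the identity. Thus $\I=\I_t$, and dually $\J=\J_t$.

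The functors $\I_t(-,M)$ and $\J_t(M,-)$ are always finitely generated, by $tM\to M$ and $M\to M/tM$ respectively. If the pair is functorially finite, then $t\cong\I_t(\Lambda,-)$ is finitely generated, so $t\in\Tor(\Lambda)$.

Conversely, let $t\in\Tor(\Lambda)$. A presentation $\Lambda^a\to\Lambda^b\to M\to0$ exhibits $\I_t(M,-)=\Hom_\Lambda(M,t(-))$ as the kernel of a morphism $t^b\to t^a$. So this functor is finitely presented. For the remaining functor, let $D$ be the standard duality. It takes finitely presented functors to finitely presented functors \cite{AR}, so $t'(N):=D(DN/tDN)$ defines an element $t'$ of $\Tor(\Lambda^{\mathrm{op}})$. Since $\J_t(-,M)\cong\I_{t'}(DM,D(-))$, the case just treated applies.
\end{proof}

\subsection{The proof and some values of the torsion dimension}\label{sub:proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $R$ be a ring that is finitely generated as a module over its centre $k$; every Artin algebra is such a ring. Let $s\le t$ in $\Tor(R)$. Then $t/s$ is an $R$-object of the $k$-linear abelian category $\F(R)$. The lattice $\Sub(t/s)$ is the interval $[s,t]$ of $\Lat(R)$, and $\Sub_R(t/s)$ is the interval $[s,t]$ of $\Tor(R)$. These have the same m-dimension by Theorem \ref{compare}.

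For $R=\Lambda$, $s=0$ and $t=U$, Proposition \ref{itp} and Remark \ref{generator} now give
\[\TD(\Lambda)=\mdim\Tor(\Lambda)=\mdim\Lat(\Lambda)=\KG(\Lambda).\qedhere\]
\end{proof}

Every computation of a Krull--Gabriel dimension is therefore a computation of a torsion dimension. We record three instances.

\begin{cor}
Let $\Lambda$ be a non-zero Artin algebra.
\begin{enumerate}
\item If $\Lambda$ has finite representation type then $\TD(\Lambda)=0$, and otherwise $\TD(\Lambda)\ge2$.
\item If $\Lambda$ is a representation-infinite domestic string algebra over an algebraically closed field, then $\TD(\Lambda)=n+2$, where $n$ is the maximal length of a path in its bridge quiver.
\item If $\Lambda$ is a non-domestic string algebra over an algebraically closed field, then $\TD(\Lambda)=\infty$.
\end{enumerate}
\end{cor}

\begin{proof}
With $\KG$ in place of $\TD$, statement (1) is proved in \cite{Aus} and \cite{Her}, statement (2) in \cite{LPP}, and statement (3) in \cite{Sch1}.
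\end{proof}

\section{The proof of Theorem \ref{serre}}\label{sec:serre}
For a non-stable pair $G\le H$, the obvious stable pair $RG\le RH$ may be trivial, or may be much larger than the original one. So Theorem \ref{serre} needs a new argument. We treat actions of split algebras in \S~\ref{sub:split}, and reduce the general case to that one in \S~\ref{sub:base}. Applications follow in \S~\ref{sub:cons}.

\subsection{Actions of split algebras}\label{sub:split}
For objects $Y,Z$ of an abelian category, write $Y\approx Z$ if they generate the same Serre subcategory.

\begin{rem}\label{schreier}
The relation $\approx$ is compatible with finite direct sums, and $Y\approx Y^m$ for all $m\ge1$. An object with a finite filtration is $\approx$-equivalent to the direct sum of the factors.

Moreover, if $X$ has a finite filtration with factors $X_1,\dots,X_p$, then every subquotient of $X$ has a finite filtration whose factors are subquotients of the $X_j$. Indeed, for a filtration $(E_j)$ of $X$ and $G\le H\le X$, use the chain of subobjects $G+(H\cap E_j)$.
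\end{rem}

Recall that a finite-dimensional algebra over a field $K$ is \emph{split} if its quotient by the Jacobson radical is a product of full matrix algebras over $K$.

\begin{lem}\label{split}
Let $\B$ be a $K$-linear abelian category, $\Gamma$ a split $K$-algebra, and $X$ a $\Gamma$-object of $\B$. Then $X$ has a finite filtration by stable subobjects such that each factor $X'$ has the following property: there are an object $Y$, an integer $m\ge1$ and an isomorphism $X'\cong Y^m$ in $\B$, under which $G\mapsto G^m$ is a lattice isomorphism $\Sub(Y)\to\Sub_\Gamma(X')$.
\end{lem}

\begin{proof}
Let $N$ be the Jacobson radical of $\Gamma$, and let $N^iX$ be the sum of the subobjects $aX$ as $a$ runs through a basis of $N^i$. These subobjects are stable, they form a finite filtration of $X$, and $N$ acts as zero on each factor. The primitive central idempotents of $\Gamma/N$ decompose each factor into stable summands. After refining the filtration accordingly, $\Gamma$ acts on each factor $X'$ through a quotient $M_m(K)$.

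Let $e_{ij}$ be the matrix units and put $Y:=e_{11}X'$. Then $X'=\bigoplus_ie_{ii}X'$, and $e_{i1}$ restricts to an isomorphism $Y\to e_{ii}X'$. This gives $X'\cong Y^m$. For $G\le Y$, the subobject $G^m=\bigoplus_ie_{i1}G$ is stable under the matrix units and under $K$, hence under $\Gamma$. Conversely, a stable $H\le X'$ satisfies $H=\bigoplus_ie_{ii}H=\bigoplus_ie_{i1}(e_{11}H)$. So $H\mapsto e_{11}H$ is an order-preserving inverse to $G\mapsto G^m$.
\end{proof}

\begin{cor}\label{splitcor}
In the setting of Lemma \ref{split}, every subquotient of $X$ in $\B$ has a finite filtration with factors $Z_1,\dots,Z_q$ such that, for each $j$, some power $Z_j^{m_j}$ with $m_j\ge1$ is isomorphic to a stable subquotient of $X$.
\end{cor}

\begin{proof}
By Lemma \ref{split}, $X$ has a finite filtration in $\B$ whose factors are copies of the objects $Y$ occurring there. By Remark \ref{schreier}, it is enough to consider a subquotient $H/G$ of one such $Y$. Then $(H/G)^m\cong H^m/G^m$ is a stable subquotient of $X'$, and hence of $X$.
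\end{proof}

\subsection{Passing to a splitting field}\label{sub:base}
The next proposition removes the hypothesis that the acting algebra be split. It makes no separability assumption.

\begin{prop}\label{base}
Let $\kappa$ be a field, $\A$ a $\kappa$-linear abelian category, $\Sigma$ a finite-dimensional $\kappa$-algebra, and $X$ a $\Sigma$-object of $\A$. Then every subquotient $Y$ of $X$ is $\approx$-equivalent to a finite direct sum of stable subquotients of $X$.
\end{prop}

\begin{proof}
Choose a finite field extension $K$ of $\kappa$ such that $\Gamma:=K\otimes_\kappa\Sigma$ is a split $K$-algebra, and let $d:=[K:\kappa]$. The category $\B:=\A^K$ is abelian and $K$-linear.

Fix a basis of $K$ over $\kappa$. For $Z\in\A$, let $K\otimes Z\in\B$ be the object $Z^d$, on which $K$ acts through its regular representation $K\to M_d(\kappa)$. The functor $K\otimes-\colon\A\to\B$ is exact, so $K\otimes Y$ is a subquotient of $K\otimes X$ in $\B$. The diagonal action of $\Sigma$ on $X^d$ commutes with that of $K$, and so $K\otimes X$ is a $\Gamma$-object of $\B$.

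By Corollary \ref{splitcor}, $K\otimes Y$ has a finite filtration with factors $Z_1,\dots,Z_q$ such that each $Z_j^{m_j}$ is isomorphic to a $\Gamma$-stable subquotient $W_j$ of $K\otimes X$. Now forget the action of $K$. By Remark \ref{schreier}, in $\A$ we have
\begin{equation}\label{chain}
Y\ \approx\ Y^d\ \approx\ \bigoplus_jZ_j\ \approx\ \bigoplus_jW_j.
\end{equation}
As an object of $\A^\Sigma$, the object $K\otimes X$ is just $X^d$, and each $W_j$ is a subquotient of it. Applying the second part of Remark \ref{schreier} in the abelian category $\A^\Sigma$, we find that $W_j$ has a finite filtration whose factors are isomorphic to stable subquotients of $X$. So $W_j$ is $\approx$-equivalent in $\A$ to the direct sum of these. Together with Equation \eqref{chain}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{serre}]
Choose a composition series $k=I_0\supset I_1\supset\dots\supset I_p=0$ of the artinian ring $k$, and let $\nn_j$ be the maximal ideal that annihilates $I_j/I_{j+1}$. The ideal $I_j$ is finitely generated and acts centrally, so the functor $I_jU\colon M\mapsto I_jM$ lies in $\Tor(\Lambda)$. Put $X_j:=I_jU/I_{j+1}U$.

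By Remarks \ref{generator} and \ref{schreier}, $F$ has a finite filtration whose factors are subquotients of the $X_j$. It therefore suffices to prove the theorem when $F$ is a subquotient of a single $X_j$.

Let $\A$ be the full subcategory of $\F(\Lambda)$ formed by the functors that are annihilated by $\nn_j$. It is closed under subquotients and finite direct sums, so it is an abelian category, linear over the field $\kappa:=k/\nn_j$. The finite-dimensional $\kappa$-algebra $\Sigma:=\Lambda/\nn_j\Lambda$ acts on $X_j\in\A$. By Proposition \ref{base}, $F$ is $\approx$-equivalent in $\A$ to a finite direct sum of stable subquotients of $X_j$. The equivalence also holds in $\F(\Lambda)$, because every Serre subcategory of $\F(\Lambda)$ meets $\A$ in a Serre subcategory of $\A$.

Finally, a stable subquotient of $X_j$ has the form $t/s$, where $I_{j+1}U\le s\le t\le I_jU$ and $s,t\in\Tor(\Lambda)$.
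\end{proof}

\subsection{The Ziegler spectrum and the stable dimension}\label{sub:cons}
Let $\Lambda$ be an Artin algebra. The following reformulation of Theorem \ref{serre} is immediate.

\begin{cor}\label{generation}
Every Serre subcategory of $\F(\Lambda)$ is generated by the functors $t/s$, with $s\le t$ in $\Tor(\Lambda)$, that it contains.
\end{cor}

We recall some facts from \cite{PSL}. Each $F\in\F(\Lambda)$ extends to a functor on all $\Lambda$-modules that commutes with direct limits, and we keep the name $F$ for the extension. For any module $N$, the evaluation $F\mapsto FN$ is exact. The \emph{Ziegler spectrum} $\Zg(\Lambda)$ is the set of isomorphism classes of indecomposable pure-injective modules; the sets $(F):=\{N\mid FN\ne0\}$ form a basis for its topology. A \emph{definable subcategory} is the class of all modules on which a given set of finitely presented functors vanishes.

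\begin{cor}\label{ziegler}
The sets $\{N\in\Zg(\Lambda)\mid tN\ne sN\}$, for $s\le t$ in $\Tor(\Lambda)$, form a basis of open sets of $\Zg(\Lambda)$. Every definable subcategory is defined by a set of conditions of the form $tN=sN$ with $s\le t$ in $\Tor(\Lambda)$.
\end{cor}

\begin{proof}
Since evaluation is exact, the functors vanishing on a given module $N$ form a Serre subcategory. So, for $F$ and the pairs $s_j\le t_j$ of Theorem \ref{serre}, we have $FN=0$ if and only if $t_jN=s_jN$ for all $j$. Both assertions follow.
\end{proof}

Even when $\KG(\Lambda)=\infty$, the chain $(\Se_\alpha)$ in $\F(\Lambda)$ is eventually constant. The stage at which this happens is, up to indexing, what Sardar \cite{Sar} calls the \emph{stable Krull--Gabriel dimension}. It too is determined by $\Tor(\Lambda)$.

\begin{cor}\label{stable}
For any ordinal $\alpha$, the following are equivalent.
\begin{enumerate}
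\item $\Se_\alpha=\Se_{\alpha+1}$ in $\F(\Lambda)$.
\item The congruences $\sim_\alpha$ and $\sim_{\alpha+1}$ of $\Lat(\Lambda)$ are equal.
\item The congruences $\sim^\Lambda_\alpha$ and $\sim^\Lambda_{\alpha+1}$ of $\Tor(\Lambda)$ are equal.
\end{enumerate}
\end{cor}

\begin{proof}
$(1)\Rightarrow(2)$: This follows from Proposition \ref{dictionary}.

\noindent$(2)\Rightarrow(3)$: This follows from Theorem \ref{compare}.

\noindent$(3)\Rightarrow(1)$: By the same two results, $\Se_\alpha$ and $\Se_{\alpha+1}$ contain the same functors $t/s$ with $s\le t$ in $\Tor(\Lambda)$. They are therefore equal, by Corollary \ref{generation}.
\end{proof}

Over an algebraically closed field, Lemma \ref{split} also handles a coarser invariant. The \emph{breadth} of a bounded modular lattice is defined like its m-dimension, except that each stage passes to the quotient by the congruence generated by the totally ordered intervals. If the lattice is cut into finitely many intervals by a chain from $0$ to $1$, then its breadth is the largest of their breadths \cite[\S\S~7.1, 7.3]{PSL}.

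\begin{cor}
If $\Lambda$ is a finite-dimensional algebra over an algebraically closed field $K$, then $\Tor(\Lambda)$ and $\Lat(\Lambda)$ have the same breadth. If moreover $K$ is countable, then $\Lambda$ has a non-zero pure-injective module without indecomposable direct summands if and only if the breadth of $\Tor(\Lambda)$ is undefined.
\end{cor}

\begin{proof}
Apply Lemma \ref{split} to the $\Lambda$-object $U$. It cuts $\Tor(\Lambda)$ into finitely many intervals $\Sub_\Lambda(X')\cong\Sub(Y)$. The isomorphisms $X'\cong Y^m$ refine the same chain to one which cuts $\Lat(\Lambda)$ into copies of the same lattices $\Sub(Y)$. This proves the first assertion. With $\Lat(\Lambda)$ in place of $\Tor(\Lambda)$, the second assertion is a theorem of Ziegler, valid for every countable ring \cite{Zie} (see also \cite[\S~7.3]{PSL}).
\end{proof}

\section{Rings that are not finite over their centres}\label{sec:limits}
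The finite spanning set $r_1,\dots,r_n$ entered the proof of Theorem \ref{main} twice: in the bound on lengths, and in the lifting of stable subobjects. Without it, the theorem fails as badly as possible.

\begin{exmp}
Let $K$ be a field and let $R$ be the union of the algebras $M_{2^n}(K)$ along the diagonal embeddings. This is a simple von Neumann regular ring, so its finitely presented modules are projective. Hence the finitely generated subfunctors of $U$ are the functors $M\mapsto eM$ for idempotents $e\in R$, and $\Lat(R)$ is the lattice of principal right ideals $eR$.

A stable element of $\Lat(R)$ corresponds to a two-sided ideal. Thus $\Tor(R)=\{0,U\}$, which has m-dimension $0$.

On the other hand, every non-trivial interval of $\Lat(R)$ is isomorphic to $[0,eR]$ for some non-zero idempotent $e$. Every such $e$ is a sum of two non-zero orthogonal idempotents in the next matrix algebra. So no non-trivial interval has finite length, and $\mdim\Lat(R)=\infty$.
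\end{exmp}

This ring is far from being artinian. For an artinian ring, the filtration of $U$ by the powers of the Jacobson radical reduces the comparison of the two lattices to actions of division rings. When these are infinite-dimensional over the centre of the ring, neither Lemma \ref{length} nor Proposition \ref{base} applies.

\begin{que}
Do $\Tor(R)$ and $\Lat(R)$ have the same m-dimension for every artinian ring $R$?
\end{que}

Finally, our results do not decide Schr\"oer's conjecture or its ordinal version \cite[Conjecture~6.3]{Sl}. They do show that in any statement comparing the Krull--Gabriel dimension of an Artin algebra with the powers of the radical, that dimension may be replaced by the torsion dimension.

\begin{thebibliography}{ZFHS}
\bibitem[Aus]{Aus} M. Auslander, \emph{A functorial approach to representation theory}, in: Representations of algebras (Puebla, 1980), Lecture Notes in Math. 944, Springer, 1982, 105--179.
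\bibitem[AR]{AR} M. Auslander and I. Reiten, \emph{Stable equivalence of dualizing $R$-varieties}, Adv. Math. 12 (1974), 306--366.
\bibitem[FJ]{FJ} E. Formanek and A. V. Jategaonkar, \emph{Subrings of Noetherian rings}, Proc. Amer. Math. Soc. 46 (1974), 181--186.
\bibitem[Gei]{Gei} W. Geigle, \emph{The Krull--Gabriel dimension of the representation theory of a tame hereditary Artin algebra and applications to the structure of exact sequences}, Manuscripta Math. 54 (1985), 83--106.
\bibitem[Gr\"a]{Gra} G. Gr\"atzer, \emph{Lattice theory: foundation}, Birkh\"auser, 2011.
\bibitem[Her]{Her} I. Herzog, \emph{The endomorphism ring of a localized coherent functor}, J. Algebra 191 (1997), 416--426.
\bibitem[Kra]{Kra} H. Krause, \emph{Generic modules over Artin algebras}, Proc. London Math. Soc. 76 (1998), 276--306.
\bibitem[LPP]{LPP} R. Laking, M. Prest and G. Puninski, \emph{Krull--Gabriel dimension of domestic string algebras}, Trans. Amer. Math. Soc. 370 (2018), 4813--4840.
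\bibitem[MR]{MR} J. C. McConnell and J. C. Robson, \emph{Noncommutative Noetherian rings}, Graduate Studies in Mathematics 30, Amer. Math. Soc., 2001.
\bibitem[Pre]{PSL} M. Prest, \emph{Purity, spectra and localisation}, Cambridge University Press, 2009.
\bibitem[Sar]{Sar} S. Sardar, \emph{Krull--Gabriel dimension of skew group algebras}, arXiv:2601.11512.
\bibitem[Schl]{Sl} K. Schlegel, \emph{Ideal torsion pairs for Artin algebras}, arXiv:2405.19023.
\bibitem[Schr1]{Sch1} J. Schr\"oer, \emph{On the Krull--Gabriel dimension of an algebra}, Math. Z. 233 (2000), 287--303.
\bibitem[Schr2]{Sch2} J. Schr\"oer, \emph{The Krull--Gabriel dimension of an algebra---open problems and conjectures}, in: Infinite length modules (Bielefeld, 1998), Birkh\"auser, 2000, 419--424.
\bibitem[ZFHS]{ZFHS} H. Y. Zhu, X. H. Fu, I. Herzog and K. Schlegel, \emph{0-dimensional ideal approximation theory}, arXiv:2502.04665.
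\bibitem[Zie]{Zie} M. Ziegler, \emph{Model theory of modules}, Ann. Pure Appl. Logic 26 (1984), 149--213.
\end{thebibliography}

\end{document}
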